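# Renormalization group equations for any number of hidden local symmetries and generic restoration of chiral symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study chiral restoration in hidden local symmetry models with any number of vector and axial-vector mesons, coupled through an arbitrary graph of link fields with non-negative kinetic terms. The one-loop Wilsonian renormalization group equations are obtained in closed form. The vector and axial-vector correlators stay equal under the flow if and only if one site with vanishing gauge coupling separates the left and right flavor groups. We prove that only two fixed points have a single relevant direction, the standard one and that of the vector manifestation, and that almost every critical trajectory ends at one of them. In contrast with the model containing only $\rho$ and $A_1$, the $A_1$ need not become massless, and the vector manifestation can satisfy vector meson dominance.

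## I. Introduction

How the hadron spectrum is rearranged when chiral symmetry is restored is a central question for hot and dense QCD. In the standard scenario the partner of the pion is a scalar meson. In the vector manifestation (VM) of Harada and Yamawaki [1] it is the longitudinal vector meson. The VM was derived in the hidden local symmetry (HLS) model [2] from one-loop renormalization group equations (RGEs) that keep the quadratic divergences.

The HLS model has one hidden gauge group. Hidaka, Morimatsu and Ohtani [3], and independently Harada and Sasaki [4], treated the generalized model (GHLS), which has two. They found three restoration patterns: standard, VM, and an intermediate one which requires further tuning. In their analyses both $\rho$ and $A_1$ become massless, and in Ref. [3] the patterns are distinguished by the violation of vector meson dominance (VMD).

Adding one meson thus changed the list of patterns. QCD has a whole tower of such mesons, which can be described by a moose with $K$ hidden groups [5]. To our knowledge, the restoration patterns have been determined only for $K\le2$, and it is not clear which conclusions are artifacts of this truncation.

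The purpose of this paper is to settle the question for every $K$. We derive the RGEs, solve the restoration condition (Theorem 1), find all fixed points with one relevant direction (Theorem 2), and show that they govern almost all critical trajectories (Theorem 3). We work at one loop, as in Refs. [1,3,4], and assume that the link kinetic terms are non-negative. All the patterns of those references satisfy this assumption.

At zero gauge coupling the RGE is the Ricci flow [6] on the Ledger–Obata space $SU(N_f)^{K+2}/SU(N_f)$, and its fixed points are Einstein metrics. The curvature of these spaces is known in other forms [7,8]. Chen, Nikonorov and Nikonorova [7] classified the Einstein metrics for $K=2$ and showed that the number of solutions grows at least exponentially with $K$. Gutiérrez and Lauret [9] proved that the standard Einstein metric is unstable, and also that other homogeneous spaces of non-simple groups do carry stable ones. Theorem 2 covers every fixed point with non-negative links, without a list of them, and it holds within parity-even perturbations.

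Section II defines the model and Sec. III gives the matching condition. The RGEs are presented in Sec. IV and the restoration patterns in Sec. V. Section VI is a summary. The longer calculations are in the Appendices.

## II. Hidden Local Symmetry

We take $n=K+2$ sites. The sites L and R carry the chiral group and its external gauge fields. Each of the other sites carries a hidden $SU(N_f)$. The fields $\xi_i\in SU(N_f)$ transform as $\xi_i\to h_i(x)\xi_ih^\dagger(x)$, where $h$ is a redundancy, so that only the links $\xi_i\xi_j^\dagger$ are physical. With $\alpha_{i\mu}=-i\xi_i^\dagger(\partial_\mu-iV_{i\mu})\xi_i$, the general $O(p^2)$ Lagrangian is

$$
\mathcal L=\frac14\sum_{i<j}c_{ij}\,{\rm tr}(\alpha_{i\mu}-\alpha_{j\mu})^2-\sum_{k\ \rm hidden}\frac1{2g_k^2}{\rm tr}F_{k\mu\nu}^2 .\tag{2.1}
$$

Parity is an involution $P$ of the sites which exchanges L and R and preserves the couplings. A hidden site fixed by $P$ gives a vector multiplet. An exchanged pair gives a vector and an axial-vector multiplet.

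The GHLS model in the notation of Ref. [3] is $K=2$, with $g_1^2=g_2^2=2g^2$ and

$$
\frac{(c_{\rm L1},\,c_{\rm L2},\,c_{12},\,c_{\rm LR})}{F_\pi^2}=(a+\beta\gamma,\ a-\beta\gamma,\ \beta-a,\ 1+\beta\gamma^2-a).\tag{2.2}
$$

We assume $c_{ij}\ge0$ and that the graph of nonzero links is connected. No other restriction is placed on the graph.

We regard $c_{ij}$ as the conductances of an electrical network [10]. Let $M$ be its Laplacian, $M_{ij}=-c_{ij}$ and $M_{ii}=\sum_jc_{ij}$. Let $\mathbb E$ be the space of real functions on the sites modulo constants, with inner product $\langle v,v'\rangle=v^TMv'$. The potential $e_{ij}\in\mathbb E$ of a unit current from $i$ to $j$ is defined by $\langle e_{ij},v\rangle=v_i-v_j$. We set

$$
r_{ij}=|e_{ij}|^2,\qquad p_{ij}=c_{ij}r_{ij},\qquad \Gamma^{(k)}_{ij}=\langle e_{ik},e_{jk}\rangle .\tag{2.3}
$$

Here $r_{ij}$ is the effective resistance, and $F_\pi^2=1/r_{\rm LR}$. The Green function $\Gamma^{(k)}$ is the inverse of $M$ with site $k$ grounded. It is non-negative, and $\Gamma^{(k)}_{ij}=0$ exactly when every path from $i$ to $j$ meets $k$. We then say that $k$ *separates* $i$ from $j$.

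The one-loop corrections involve the operators on $\mathbb E$

$$
N_i=\sum_kc_{ik}\,|e_{ik}\rangle\langle e_{ik}|,\qquad
B_{ij}={\rm tr}\,N_iN_j=\sum_{k,l}c_{ik}c_{jl}\langle e_{ik},e_{jl}\rangle^2 .\tag{2.4}
$$

The definition of the inner product says that $\sum_{i<j}c_{ij}|e_{ij}\rangle\langle e_{ij}|=1$. With $1_i$ the indicator function of site $i$, we therefore have

$$
\sum_iN_i=2,\qquad 0\le N_i\le1,\qquad p_{ij}\le1,\qquad N_i1_i=1_i,\qquad N_k1_i=c_{ik}e_{ik}\quad(k\ne i).\tag{2.5}
$$

## III. Wilsonian Matching

In the operator product expansion the leading term of $\Pi_{\mathcal A}-\Pi_{\mathcal V}$ is proportional to $\langle\bar qq\rangle^2/Q^6$, and it vanishes at the restoration point. In the model (2.1), integrating out the transverse hidden gauge fields gives

$$
Q^2(\Pi_{\mathcal A}-\Pi_{\mathcal V})=c_{\rm LR}+\sum_{k,l}c_{{\rm L}k}\Big[\big(M+4Q^2\,{\rm diag}\,g^{-2}\big)^{-1}\Big]_{kl}c_{l\rm R}.\tag{3.1}
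$$

The matrix is restricted to the hidden sites with $g_k\neq0$ before it is inverted. Expanding the inverse in its off-diagonal part gives a convergent sum over walks with non-negative terms. Hence (3.1) vanishes if and only if every path from L to R meets a hidden site with $g_k=0$.

Following Ref. [3], we require the equality of the correlators to survive the running:

**(R)** The right-hand side of (3.1) vanishes for all $\mu$ in an interval below the matching scale $\Lambda$.

We also require $F_\pi(\mu\to0)=0$.

## IV. Renormalization Group Equations

Define

$$
t=\frac{N_f\mu^2}{(4\pi)^2},\qquad G_k=\frac{N_fg_k^2}{(4\pi)^2},\qquad G_{\rm L}=G_{\rm R}=0.\tag{4.1}
$$

The calculation of Appendix A gives, for any $K$ and any graph,

$$
\mu\frac{dc_{ij}}{d\mu}=2t\,(2p_{ij}-B_{ij})+\frac32\Big[(G_i+G_j)c_{ij}-\sum_{k\ne i,j}G_k\,c_{ik}c_{jk}\Gamma^{(k)}_{ij}\Big],\tag{4.2}
$$

$$
\mu\frac{dG_k}{d\mu}=-G_k^2\Big(\frac{22}3-\frac{B_{kk}}{12}\Big).\tag{4.3}
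$$

Write the $O(p^4)$ kinetic terms as $-\frac12\sum_{i,j}\zeta_{ij}\,{\rm tr}(\xi_i^\dagger F_i\xi_i\,\xi_j^\dagger F_j\xi_j)$. Their coefficients obey

$$
\mu\frac{d\zeta_{ij}}{d\mu}=-\frac{N_f}{(4\pi)^2}\frac{B_{ij}}{12}.\tag{4.4}
$$

A *block* of a graph is a maximal connected subgraph which is not disconnected by removing one of its sites. The blocks of a linear moose are its links.

**Theorem 1.** *Let $c_{ij}(\Lambda)\ge0$.*

*(i) At every $\mu<\Lambda$ reached by the solution, the links are non-negative, the blocks consist of the same sites as at $\Lambda$, and every block is a complete graph.*

*(ii) Condition (R) holds if and only if some hidden site with $g_k=0$ separates L from R.*

*Proof.* On the face $c_{ij}=0$ of the region $c\ge0$, the right-hand side of (4.2) is non-positive. The region is therefore invariant toward the infrared. Inside it, $-\mu\,dc_{ij}/d\mu\ge-{\rm const}\cdot c_{ij}$ on compact intervals, so a link which is present never disappears.

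Suppose that $v$ separates $i$ from $j$. A current flowing on one side of $v$ produces a constant potential on the other side, so $B_{ij}=0$. The last sum in (4.2) also vanishes, because only $v$ can be adjacent to both sites and $\Gamma^{(v)}_{ij}=0$. Thus the separation is preserved.

Conversely, let $c_{ij}=0$ at some $\mu<\Lambda$. Then $c_{ij}$ vanishes on $[\mu,\Lambda]$, and (4.2) gives $B_{ij}=0$. For a common neighbor $k$ we have $B_{ij}\ge c_{ik}c_{jk}(\Gamma^{(k)}_{ij})^2$, so $k$ separates $i$ from $j$. An incomplete block would contain two non-adjacent sites with a common neighbor which does not separate them. This proves (i).

For (ii), sufficiency follows because both the separation and $g_k=0$ are preserved. For necessity, take a shortest path from L to R at some $\mu<\Lambda$. Each interior site separates its two neighbors on the path, and hence separates L from R. By (3.1) one of these sites has $g_k=0$. It also separates L from R at $\Lambda$, where no additional links are present. ∎

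By (4.4), the mixings $\zeta_{ij}$ across the separating site are not renormalized and can be set to zero. For $K=2$, parity forces both hidden sites to separate L from R. Equation (2.2) then gives $a=1/(1-\gamma)$, $\beta=1/(\gamma(1-\gamma))$ and $g=0$, which are the conditions of Ref. [3].

For $K\ge3$ not all gauge couplings have to vanish. Consider the chain L–1–2–3–R with $g_2=0$ and $g_1=g_3\ne0$. It satisfies (R), and only the $\rho$ is massless. The $A_1$ and $\rho'$ are degenerate, with squared mass $g_1^2(c_{\rm L1}+c_{12})/4$. The vanishing of the $A_1$ mass in Refs. [3,4] is thus a consequence of $K=2$.

## V. Restoration Pattern

We remove massive gauge bosons at their thresholds by the usual tree-level matching. This replaces $M$ by a Schur complement, which preserves both $c\ge0$ and the separating site. From now on all remaining gauge couplings are therefore zero, and

$$
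\frac{dc_{ij}}{dt}=2p_{ij}-B_{ij},\qquad \frac{dM_{ii}}{dt}=B_{ii}\ge1 .\tag{5.1}
$$

Different blocks evolve independently.

By the second equation, every network becomes disconnected after a finite decrease $T(c)$ of $t$, and $T(\lambda c)=\lambda T(c)$. On each ray of bare couplings there is exactly one point for which this happens at $\mu=0$. We call the connected components at $\mu=0$ *clusters*. The trajectory is *critical*, $F_\pi(0)=0$, when L and R lie in different clusters.

Contract each cluster to a node and define

$$
C_{IJ}=\frac1t\sum_{i\in I,\,j\in J}c_{ij},\qquad s=-\ln t .
$$

Appendix C shows that, up to terms of order $t$,

$$
\frac{dC_{IJ}}{ds}=C_{IJ}(1-2r_{IJ})+B_{IJ},\tag{5.2}
$$

with $r$ and $B$ evaluated for the network $C$. It also shows that $C$ converges to a connected fixed point. The parameter $x=t/F_\pi^2$ of Ref. [3] tends to the resistance between the nodes containing L and R.

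The standard, VM and intermediate fixed points of Ref. [3] are the chains of one, two and three unit links. Longer chains, complete graphs and trees of complete graphs give many more fixed points. One direction, the overall scale, is always relevant. It corresponds to the parameter that is tuned to reach the transition.

**Theorem 2.** *Let $C\ge0$ be a connected fixed point of (5.2), invariant under an involution $P$ which may be the identity. If $C$ is a single link, or a chain of two links whose ends are exchanged by $P$, it has exactly one $P$-even relevant direction. In every other case it has at least two.*

*Proof.* The single link is trivial. Let $C$ have $n\ge3$ nodes, and write $c,M,N_i,\dots$ for its network quantities. The fixed-point equations are

$$
B_{ij}=c_{ij}(2r_{ij}-1)\quad(i\neq j),\qquad B_{ii}=M_{ii}\equiv\ell_i .\tag{5.3}
$$

Equation (5.2) is a gradient flow, so the relevant directions are the positive directions of a Hessian $H$. We test $H$ on the variations $\delta r_{ij}=\epsilon_i+\epsilon_j$, which are Cheeger deformations [11]. With $d_i=2-\ell_i$, Appendix B gives

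$$
H_{ii}=\ell_id_i,\qquad H_{ij}=c_{ij}^2(2r_{ij}-1)=c_{ij}B_{ij}\ge0\quad(i\ne j).\tag{5.4}
$$

Assume that the scale is the only even relevant direction. Then, as also shown there, every even $\epsilon$ satisfies

$$
\sum_{i,j}H_{ij}\epsilon_i\epsilon_j\le\frac1{n-1}\Big(\sum_i\ell_i\epsilon_i\Big)^2.\tag{5.5}
$$

*An upper bound.* Taking $\epsilon$ to be the indicator of one orbit of $P$ gives

$$
d_i\le\frac2n\quad(Pi=i),\qquad d_i\le\omega\equiv\frac4{n+1}\quad(Pi\ne i).\tag{5.6}
$$

In particular $d_{\max}\le\omega\le1$.

*A lower bound.* Let the eigenvalues of $N_i$ be $1,\nu_1,\nu_2,\dots$, with $0\le\nu_\alpha\le1$. Choose a random spanning tree with weight $\prod c_{ij}$. Multiplying the links at $i$ by $z$ in the matrix-tree theorem [10] shows that the degree of $i$ has generating function

$$
\det[1+(z-1)N_i]=z\prod_\alpha(1-\nu_\alpha+z\nu_\alpha).
$$

Thus $i$ is a leaf with probability $q_i=\prod_\alpha(1-\nu_\alpha)$. Every tree has at least two leaves, so $\sum_iq_i\ge2$. Since $1-\nu_\alpha\ge q_i$ and $\ell_i=1+\sum_\alpha\nu_\alpha^2$,

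$$
{\rm tr}(N_i-N_i^2)\ge q_i\sum_\alpha\nu_\alpha\ge q_i\sqrt{\ell_i-1}=q_i\sqrt{1-d_i}.
$$

Using $\sum_i{\rm tr}N_i=2(n-1)$, we obtain

$$
\sum_id_i=2+\sum_i{\rm tr}(N_i-N_i^2)\ge2+2\sqrt{1-d_{\max}} .\tag{5.7}
$$

*Comparison.* Let $f$ be the number of nodes fixed by $P$.

(a) If $f=n$, then (5.6) gives $\sum d_i\le2$ and $d_{\max}<1$, contradicting (5.7).

(b) Let $f\ge1$ and $n\ge5$. Then $\sum d_i\le(n-1)\omega+2/n=4-2\omega+2/n$. With $\kappa=\sqrt{1-\omega}>1/2$, Eq. (5.7) requires $\kappa-\kappa^2\le1/n$. But $\kappa-\kappa^2=\omega\kappa/(1+\kappa)>\omega/3\ge1/n$.

(c) If $n=4$ and $f=2$, then $\sum d_i\le13/5<2+2/\sqrt5$, again contradicting (5.7).

(d) Let $f=0$ and $n\ge6$, and put $\widehat H_{ij}=H_{ij}/\sqrt{\ell_i\ell_j}$. By (5.5), $\widehat H$ is non-positive on the even vectors orthogonal to $(\sqrt{\ell_i})$. Its trace on the even vectors is therefore at most its expectation value in that direction:

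$$
\frac12\sum_i(\widehat H_{ii}+\widehat H_{i,Pi})\le\frac{\sum_{i,j}H_{ij}}{\sum_i\ell_i}.\tag{5.8}
$$

The left side is at least $1+\sqrt{1-\omega}$ by (5.7). For the right side, $2r-1\le r^2$ and (2.4) give

$$
\sum_{j\ne i}H_{ij}\le\sum_jp_{ij}^2\le B_{ii}=\ell_i ,
$$

so it is at most $1+\omega$. Hence $\sqrt{1-\omega}\le\omega$, which is false for $\omega\le4/7$.

(e) There remain $(n,f)=(3,1)$ and $(4,0)$, the HLS and GHLS models. Their fixed points are found in Appendix B. All of them violate (5.6) except the two-link chain, whose even eigenvalues are $+1$ and $-1$. ∎

By Theorem 1, just below $\Lambda$ every trajectory lives on a graph whose blocks are complete. For these graphs the local result has a global counterpart.

**Theorem 3.** *Fix a parity-symmetric graph with complete blocks, and consider all positive parity-symmetric couplings on its links. Outside a set of rays of Lebesgue measure zero, a critical trajectory has one of two forms.*

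* *Standard: there are two clusters, exchanged by parity, and $x\to1$.*
* *VM: there are three clusters. The network $C$ tends to the chain of two unit links with L and R at its ends, and $x\to2$.*

*Proof.* Each parity orbit of blocks has its own value of $T$, homogeneous of degree one in its own couplings. By Fubini's theorem these values are distinct outside a null set. So only one orbit becomes disconnected at $\mu=0$.

Appendix C shows that, for almost all couplings of one complete block, the limit has only one even relevant direction. If the orbit is a single invariant block, Theorem 2 gives the two stated forms. If it is a pair of blocks, we apply Theorem 2 to one of them with $P$ the identity. Each block then splits into two parts. This leaves a chain of three clusters whose ends are exchanged by parity and therefore contain L and R. ∎

Two clusters exchanged by parity cannot contain a parity-invariant site. Hence, *if there are more massless vector than axial-vector multiplets, the standard pattern is impossible and generic restoration is the VM.*

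Both patterns occur for open sets of linear mooses. There (5.1) is solved by $c(t)=c(0)+t$ for each link, so the weakest link decides. The pattern is standard if that link is the central one, and VM if it belongs to a parity pair.

### A. The mixing angle

We extend the definition of Ref. [3] by taking $\cos^2\psi$ to be the pion's share of the total residue in the axial-vector correlator. Under (R) that total is $M_{\rm LL}/2$, so

$$
\cos^2\psi=2F_\pi^2/M_{\rm LL}.\tag{5.9}
$$

If the cluster of L contains another site, then $M_{\rm LL}(0)>0$ and $\psi\to\pi/2$. This is always so in the standard pattern. If L is alone in its cluster, the generic pattern is the VM with $M_{\rm LL}/t\to1$, and $\psi\to0$.

The mixing thus disappears on almost every critical trajectory, for every $K$. Its disappearance need not be imposed as a separate condition.

### B. Pion form factor and vector meson dominance

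The normalized pion mode is $\pi=F_\pi e_{\rm LR}$. By (A.2), the gauge field at site $i$ couples to two pions with strength $\frac12\langle\pi,N_i\pi\rangle$. The direct photon coupling is therefore

$$
g_{\gamma\pi\pi}=\langle\pi,N_{\rm L}\pi\rangle=F_\pi^2\sum_kc_{{\rm L}k}\langle e_{{\rm L}k},e_{\rm LR}\rangle^2 .\tag{5.10}
$$

For $K=2$ this is $1-a(1-\gamma^2)/2$, as in Ref. [3]. By (C.1), links inside a cluster contribute only $O(t)$.

In the standard pattern the block which breaks is parity invariant. Under (R) it cannot contain L, since it would then contain R as well. Hence $g_{\gamma\pi\pi}\to0$ and VMD holds.

In the VM, $g_{\gamma\pi\pi}=\theta/2+o(1)$, where $\theta\in[0,1]$ is the fraction of the conductance between the left and middle clusters that is attached directly to L. For a linear moose, $\theta=1$ if the outermost links are the weakest and $\theta=0$ otherwise. For every $K\ge3$ there is thus an open set of linear mooses which reach the VM fixed point and satisfy VMD.

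**Table I.** Restoration patterns under condition (R), labeled by the limiting network.

| Pattern | Network $C$ | $x$ | $\psi$ | $g_{\gamma\pi\pi}$ | Even relevant directions |
|---|---|---|---|---|---|
| Standard | one link | 1 | $\pi/2$ | 0 | 1 |
| VM, L alone in its cluster | two links | 2 | 0 | $1/2$ | 1 |
| VM, otherwise | two links | 2 | $\pi/2$ | between 0 and $1/2$ | 1 |
| Intermediate and all others | any other fixed point | | | | at least 2 |

## VI. Summary

We have extended the analysis of chiral restoration from one or two hidden local symmetries to any number of them. The one-loop RGEs take the closed form (4.2)–(4.4). The restoration condition holds exactly when a site with vanishing gauge coupling separates L from R.

Additional mesons produce many new fixed points but no new generic pattern: almost every critical trajectory is standard or VM. Two conclusions of the $K=2$ analysis do not persist. The $A_1$ may remain massive, and VMD does not distinguish the two patterns.

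These results concern the one-loop Wilsonian equations. As in the earlier work, the fixed points lie at $x=O(1)$, where higher loops are not parametrically suppressed. We have not treated negative link couplings for $K\ge3$, an explicit scalar meson, or thermal corrections.

## Appendix A: One-loop corrections

The Lagrangian (2.1) is a gauged sigma model on $SU(N_f)^n/SU(N_f)$. Let $\mathcal K_i^a$ be the Killing vector of $\xi_i\to e^{i\epsilon T^a}\xi_i$, with ${\rm tr}\,T^aT^b=\delta^{ab}/2$. The metric is

$$
\mathsf g(\mathcal K_i^a,\mathcal K_j^b)=\tfrac14M_{ij}\,{\rm Ad}(\xi_i\xi_j^\dagger)^{ab}.\tag{A.1}
$$

At $\xi=1$ the tangent space is $\mathbb E\otimes su(N_f)$. The commutator of two Killing vectors multiplies their site functions pointwise and takes the commutator of their generators.

For Killing vectors, Koszul's formula reads

$$
2\mathsf g(\nabla_XY,Z)=\mathsf g([X,Y],Z)+\mathsf g([X,Z],Y)+\mathsf g(X,[Y,Z]).
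$$

Link by link one checks that $\langle vw,z\rangle-\langle vz,w\rangle+\langle v,wz\rangle=\sum_iw_i\langle v,N_iz\rangle$. Up to a common sign, therefore,

$$
\nabla\mathcal K_i^a=\tfrac12N_i\otimes f^a,\qquad (f^a)_{bc}=f^{abc}.\tag{A.2}
$$

Bochner's identity for Killing vectors is ${\rm Ric}(X,Y)=\langle\nabla X,\nabla Y\rangle-\frac12\Delta\,\mathsf g(X,Y)$. On functions of $\xi_i\xi_j^\dagger$ the Laplacian is $4r_{ij}$ times the group Laplacian, so (A.1) is an eigenfunction with eigenvalue $-4N_fr_{ij}$. This gives

$$
{\rm Ric}(\mathcal K_i^a,\mathcal K_j^b)=\tfrac{N_f}4\mathcal R_{ij}\delta^{ab},\qquad \mathcal R_{ij}=B_{ij}+2r_{ij}M_{ij}.\tag{A.3}
$$

We expand about a background $\phi$ in normal coordinates $\eta$, with gauge fluctuations $b_\mu^A$, $A=(k,a)$. In the background Landau gauge $D_\mu b_\mu=0$, the ghosts do not couple to $\phi$. After a partial integration and use of the Killing equation, the Euclidean quadratic Lagrangian is the Yang–Mills one plus

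$$
\tfrac12|D\eta|^2-\tfrac12R(\eta,D\phi,D\phi,\eta)+2b_\mu^A\,\mathsf g(\nabla_\eta\mathcal K_A,D_\mu\phi)+\tfrac12b^A_\mu b^B_\mu\,\mathsf g(\mathcal K_A,\mathcal K_B).\tag{A.4}
$$

As in Refs. [1,3], quadratic divergences are defined by the pole in two dimensions. The contributions are as follows.

1. The curvature tadpole gives $\delta\mathsf g=-{\rm Ric}\,\Lambda^2/(4\pi)^2$.

2. The $\eta b$ bubble has two vertices of strength 2, and the transverse projector averages to $3/4$. It gives $\delta\mathsf g=-3\sum_Ag_A^2(\nabla\mathcal K_A)^T\nabla\mathcal K_A\,\ln\Lambda^2/(4\pi)^2$.

3. The last term in (A.4) gives no field-dependent divergence. The traces of the mass matrix and of its square are constant, because ${\rm Ad}$ is orthogonal. The remaining divergent insertion is a total derivative.

4. The real scalars $\eta$ couple to the field strengths through the generators (A.2), whose index is $N_fB_{ij}/4$. The usual real-scalar and Yang–Mills coefficients, $-1/3$ and $22/3$ in $(4\pi)^2\mu\,dg^{-2}/d\mu$, give (4.3) and (4.4).

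The first two contributions yield

$$
\mu\frac{dM_{ij}}{d\mu}=2t\,\mathcal R_{ij}+\frac32\sum_kG_k\langle N_k1_i,N_k1_j\rangle,
$$

which is (4.2) by (2.5).

As a check, take $K=2$ and the orthonormal basis $(\sigma,\pi,p)$ of Ref. [3]. The independent nonzero entries are

$$
\begin{aligned}
N_1+N_2:&\quad \sigma\sigma=1,\quad \pi\pi=a(1-\gamma^2),\quad pp=2-a/\beta,\quad \pi p=\gamma(\beta-a)/\sqrt\beta,\\
N_2-N_1:&\quad \sigma\pi=\gamma(\beta-a)/\sqrt a,\quad \sigma p=-\sqrt{a/\beta},\\
N_{\rm R}-N_{\rm L}:&\quad \sigma\pi=(a-\beta\gamma^2)/\sqrt a,\quad \sigma p=-\gamma\sqrt{\beta/a}.
\end{aligned}
$$

Together with $\sum_iN_i=2$, these reproduce the diagrammatic RGEs of Ref. [3] for $F_\pi^2$, $F_\sigma^2$, $g^2$, $z_1$ and $z_2$.

## Appendix B: Gradient form and Hessian

### 1. The potential

Choose points $w_i\in\mathbb E$ with $w_i-w_j=e_{ij}$. They form Fiedler's simplex of the network [12]. Define

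$$
S=2\sum_i|w_i|^2-\sum_{i,j}M_{ij}\langle w_i,w_j\rangle^2 ,\tag{B.1}
$$

which is proportional to the scalar curvature [7]. Since $\sum_jM_{ij}w_j=1_i$, a shift $w_i\to w_i+z$ changes both sums, with their coefficients, by $4\sum_i\langle w_i,z\rangle+2n|z|^2$. So $S$ does not depend on the origin.

With the origin at the circumcenter, at distance $\varrho$ from every vertex, we have $\langle w_i,w_j\rangle=\varrho^2-r_{ij}/2$. Using $\sum_{i<j}p_{ij}=n-1$, we find

$$
S=2\varrho^2+\tfrac12\sum_{i<j}c_{ij}r_{ij}^2\ \ge\ \tfrac12\max r_{ij}.\tag{B.2}
$$

Now put the origin at a site $o$, delete its row and column, and write $\Gamma=M^{-1}$. Then $S=2\,{\rm tr}\,\Gamma-{\rm tr}\,M(\Gamma\circ\Gamma)$, where $\circ$ is the entrywise product. Expanding

$$
B_{ij}=\sum_{k,l}M_{ik}M_{jl}(\Gamma_{kl}-\Gamma_{kj}-\Gamma_{il}+\Gamma_{ij})^2,
$$

with sums over all sites, gives

$$
\mathcal R=2+M(\Gamma\circ\Gamma)M-2M\circ\Gamma=\frac{\partial S}{\partial\Gamma},\qquad S={\rm tr}\,\mathcal R\Gamma .\tag{B.3}
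$$

Equation (5.2) reads $dM/ds=M-\mathcal R$. It is therefore the gradient flow of

$$
W=S-\ln\det\Gamma
$$

for the metric ${\rm tr}(M\delta\Gamma M\delta\Gamma)$.

### 2. The Hessian

Since $\mathcal R$ is scale invariant, $\delta\Gamma=\Gamma$ is an eigenvector at any fixed point, with eigenvalue 1 and squared norm $n-1$. If it is the only even relevant direction, the Hessian is non-positive on its even orthogonal complement. Hence

$$
H(\delta\Gamma,\delta\Gamma)\le({\rm tr}\,M\delta\Gamma)^2/(n-1)
$$

for all even $\delta\Gamma$. For $\delta r_{ij}=\epsilon_i+\epsilon_j$ one has ${\rm tr}\,M\delta\Gamma=\sum_i\ell_i\epsilon_i$, which gives (5.5).

To compute $H_{ij}$ we choose $o\ne i,j$ and $\epsilon_o=0$, so that $\delta\Gamma={\rm diag}\,\epsilon$. The second-order term of $W$ is

$$
\sum_{i,j}\epsilon_i\epsilon_j\Big\{-M_{ij}[M(\Gamma\circ\Gamma)M]_{ij}+M_{ij}^2(\Gamma_{ii}+\Gamma_{jj})-\delta_{ij}M_{ii}+\tfrac12M_{ij}^2\Big\}.
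$$

At a fixed point, (B.3) gives $M(\Gamma\circ\Gamma)M=M-2+2M\circ\Gamma$. The braces become $\delta_{ij}M_{ii}+M_{ij}^2(r_{ij}-\frac12)=H_{ij}/2$, which is (5.4).

### 3. Three and four nodes

These fixed points are known [1,7]. We derive them in the form needed for Theorem 2.

For $(n,f)=(3,1)$, write $c_{\rm L1}=2aF^2$ and $c_{\rm LR}=(1-a)F^2$. Then $N_1={\rm diag}(1,a)$, and $N_{\rm R}-N_{\rm L}$ has off-diagonal entry $\sqrt a$. Equations (5.3) become

$$
4aF^2=1+a^2,\qquad (1-a)(5-a)/4=(1-a)(2-F^2).
$$

The solution $a=1/3$ has $d_1=8/9>2/3$ and violates (5.6). The only other solution, $a=1$, is the two-link chain. Along the chain $dc_{\rm L1}/ds=c_{\rm L1}-1$, and to linear order $dc_{\rm LR}/ds=-c_{\rm LR}$.

For $(n,f)=(4,0)$, take $w_{\rm L,R}=(\sqrt h,\mp\mathbf u)$ and $w_{1,2}=(-\sqrt h,\mp\mathbf v)$ with $\mathbf u,\mathbf v\in\mathbb R^2$. Put $X=\mathbf u^2$, $Y=\mathbf v^2$, $Z=\mathbf u\cdot\mathbf v$ and $\Delta=XY-Z^2$. Up to a constant,

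$$
W=4h+4(X+Y)-\frac{X^2+Y^2-2Z^2}{4h}-\frac{8hZ^2}\Delta-\ln(h\Delta).
$$

With $m=1/\Delta-8hZ^2/\Delta^2$, the stationarity conditions are

$$
4=\frac X{2h}+mY=\frac Y{2h}+mX,\qquad Z\Big(\frac1h+2m-\frac{16h}\Delta\Big)=0,
$$

$$
4+\frac{X^2+Y^2-2Z^2}{4h^2}-\frac{8Z^2}\Delta=\frac1h .
$$

The first pair implies $X=Y$, or else $m=1/(2h)$ and $X+Y=8h$. There are four cases.

* If $X=Y$ and $Z=0$, then $h=1/6$ and $X=1/3$. This is the complete graph with $c_{ij}=3/8$, for which $d_i=7/8$.
* If $X=Y$ and $Z\neq0$, then $\Delta=2hX$, $X=1/3$ and $h=1/6$. This forces $Z=0$, a contradiction.
* If $m=1/(2h)$ and $Z=0$, then $XY=2h$ and $h=1/10$. There is no real solution for $X,Y$.
* If $m=1/(2h)$ and $Z\ne0$, then $\Delta=8h^2$, $Z^2=h-4h^2$ and $h=1/8$. Thus $\{X,Y\}=\{3/4,1/4\}$ and $Z=\pm1/4$. These are the three-link chains, whose ends have $d_i=1$.

Both types of solution violate $d_i\le4/5$.

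## Appendix C: Approach to the critical point

The tools used here are standard: the scalar-curvature bound for homogeneous Ricci flows [13], the Łojasiewicz inequality [14], and the cone argument behind the center-stable manifold theorem [15].

### 1. Bounds

By (2.5), the right-hand side of (5.1) is bounded, so $c(t)$ is Lipschitz up to $t=0$. Write $c=c^\circ+ty$, with $c^\circ$ supported inside the clusters and $y$ between them. Then $c^\circ$ converges and $y$ is bounded.

From (B.3),

$$
\frac{dS}{dt}=-{\rm tr}(\mathcal R\Gamma)^2\le-\frac{S^2}{n-1}.
$$

Since $S>0$, this gives $S\le(n-1)/t$, and (B.2) gives $t\,r_{ij}\le2(n-1)$. Contracting the clusters can only lower resistances. So $C$ has bounded conductances and bounded resistances, and it stays in a compact set of connected networks.

### 2. Regular form of the equations

Split $\mathbb E$ into the functions constant on each cluster and a fixed complement. Then

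$$
M=\begin{pmatrix}tM_C&tA\\ tA^T&M^\circ+tA'\end{pmatrix},
$$

where $M_C$ and $M^\circ$ are positive definite and $A,A'$ are linear in $y$. If $I,J,I',J'$ are the clusters of $i,j,k,l$, block inversion gives

$$
\langle e_{ij},e_{kl}\rangle=t^{-1}\langle e_{IJ},e_{I'J'}\rangle_C+(\text{analytic at }t=0).\tag{C.1}
$$

At $t=0$ the remainder vanishes for two pairs lying inside different clusters.

Put $y_{iJ}=\sum_{j\in J}y_{ij}$. For $i\in I$ and $j\in J\neq I$, Eq. (5.1) becomes

$$
\frac{dy_{ij}}{ds}=(1-2r_{IJ})y_{ij}+\sum_{I'\neq I,\,J'\neq J}y_{iI'}\,y_{jJ'}\langle e_{II'},e_{JJ'}\rangle_C^2+O(t),\tag{C.2}
$$

together with $dc^\circ/ds=O(t)$ and $dt/ds=-t$. Each $O(t)$ is $t$ times an analytic function of $(t,c^\circ,y)$.

Summing (C.2) over $j\in J$ gives a linear equation for the $y_{iJ}$, with coefficients depending only on $C$. Summing also over $i\in I$ gives (5.2).

### 3. Convergence

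We have $d\Gamma_C/ds=\nabla W+O(e^{-s})$ on a compact set. For a large constant $\lambda$, the function $\Phi=W-\lambda e^{-2s}$ satisfies

$$
d\Phi/ds\ge{\rm const}\,(|\nabla W|+e^{-s})^2
$$

with a positive constant. Thus $\Phi$ increases to a limit $\Phi_\infty$, and the trajectory has a limit point $C_*$ with $\nabla W=0$ and $W=\Phi_\infty$.

The Łojasiewicz inequality states that an analytic function obeys $|W-W(C_*)|^\vartheta\le{\rm const}\,|\nabla W|$ near $C_*$, for some $\vartheta\in[\frac12,1)$. In that neighborhood it implies

$$
-\frac d{ds}(\Phi_\infty-\Phi)^{1-\vartheta}\ge{\rm const}\,\Big|\frac{d\Gamma_C}{ds}\Big| .
$$

The remaining length of the trajectory is bounded by a quantity which tends to zero. The trajectory is therefore eventually trapped in the neighborhood, and $C\to C_*$.

### 4. The exceptional set

Consider one complete block with $D$ independent $P$-even couplings. Completeness ensures that every even variation of $C$ is available. Suppose that $C_*$ has at least two even relevant directions.

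We use linear coordinates $(t,c^\circ,C,y',y'')$. Here $y'$ completes $C$ to the set of $y_{iJ}$, and $y''$ completes these to the set of $y_{ij}$. By (C.2), the Jacobian of the system at $t=0$ is block lower triangular in this order. Its diagonal blocks depend only on $C$.

Fix a bound on $y'$ and $y''$. Let $U$ be the convex region in which this bound holds and $(t,c^\circ,C)$ lies within $\delta$ of $(0,c^\circ(0),C_*)$. Rescaling successive groups of coordinates makes the lower triangular entries arbitrarily small. Choosing $\delta$ small afterwards, we can make the Jacobian on $U$ differ by at most any given $\varepsilon$ from a constant block-diagonal matrix $\mathcal J$. This matrix has at least two eigenvalues with positive real part.

Split the coordinates into the unstable subspace of $\mathcal J$ and its center-stable subspace. There are norms and a number $\kappa>0$ such that $\mathcal J$ expands the first at a rate at least $2\kappa$, and the second at a rate at most $\kappa$. Take $\varepsilon\le\kappa/4$. The difference $(\delta_u,\delta_{cs})$ of two solutions in $U$ then obeys

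$$
\frac d{ds}\big(|\delta_u|-|\delta_{cs}|\big)\ge(\kappa+2\varepsilon)\big(|\delta_u|-|\delta_{cs}|\big).
$$

Since $U$ is bounded, two solutions which stay in $U$ forever must satisfy $|\delta_u|\le|\delta_{cs}|$. The points whose forward orbits stay in $U$ thus lie on a Lipschitz graph of dimension at most $(D+1)-2=D-1$.

There are finitely many partitions into clusters. For each partition and each integer bound on $y',y''$, countably many such neighborhoods cover all the limits $(c^\circ(0),C_*)$ under consideration. Every exceptional trajectory eventually stays in one of them. Flowing backward by integer values of $s$ and projecting onto the couplings, we find that the exceptional bare couplings lie in countably many locally Lipschitz images of subsets of $\mathbb R^{D-1}$. They therefore have measure zero in $\mathbb R^D$, which completes the proof of Theorem 3.
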